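# One greedy swap: a short proof that peak-pit and connected maximal Condorcet domains coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li proved that a maximal Condorcet domain is peak-pit if and only if it is connected, and if and only if it is directly connected. We give a self-contained proof of about one page. It rests on a greedy rule: to move an order $R$ towards an order $T$, look at the pairs on which they disagree, and swap one on which the most orders of the domain disagree with $R$.

## 1. The theorem

Let $A$ be a finite set of alternatives. A *domain* is a nonempty set of linear orders on $A$. We write orders from top to bottom, so $abc$ ranks $a$ highest.

Let $X\subseteq A$ be a triple and let $x\in X$. A domain satisfies the condition "$x$ is *never top*" on $X$ if none of its orders ranks $x$ highest within $X$. The conditions *never middle* and *never bottom* are defined in the same way. Never-top and never-bottom conditions are called *peak-pit conditions*.

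A domain is *Condorcet* if on every triple it satisfies some never-top, never-middle or never-bottom condition. It is *peak-pit* if on every triple it satisfies some peak-pit condition. Thus peak-pit domains are Condorcet. "Maximal" always refers to inclusion.

A *swap* exchanges two consecutive alternatives of an order. A *path* is a sequence of orders, each obtained from the previous one by a swap. A shortest path between two orders is a *geodesic*. Let $d(R,T)$ be the number of pairs on which $R$ and $T$ disagree. A swap reverses exactly one pair, so any path from $R$ to $T$ with $d(R,T)$ swaps is a geodesic.

A domain is *connected* if it contains a path between any two of its orders. It is *directly connected* if it contains a geodesic between any two of its orders.

**Theorem** (Li [3]). *For a domain $D$, the following are equivalent.*

1. *$D$ is maximal among peak-pit domains.*
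2. *$D$ is a maximal Condorcet domain and is directly connected.*
3. *$D$ is a maximal Condorcet domain and is connected.*
4. *$D$ is a maximal Condorcet domain and is peak-pit.*

The equivalence of (2), (3) and (4) is Li's main result [3, Theorem 3]. Including (1) also gives Theorems 1 and 2 of [3].

## 2. Previous proofs and what is new

For peak-pit maximal Condorcet domains containing two mutually reverse orders, Danilov, Karzanov and Koshevoy [1] proved connectedness, and Li, Puppe and Slinko [4] proved direct connectedness. Puppe and Slinko [5] conjectured that (3) and (4) are equivalent in general. We know of two earlier proofs.

- **Li [3]** derives the theorem from an extension property: any two orders of a peak-pit domain are joined by a geodesic whose addition keeps the domain peak-pit. The proof of this property is an induction on the number of alternatives that repeatedly rearranges a geodesic. It occupies an appendix with twenty lemmas and a long case analysis.

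- **Gao and Peng [2, Theorem 1.8]** prove the equivalence of (3) and (4) for all finite Coxeter groups, simplifying Li's approach. They establish a bijection between Condorcet domains closed under majority rule and *Condorcet root posets*. They then translate connectedness and the peak-pit property into that language and carry out the argument on the posets.

The new ingredient here is Lemma 1. It gives an explicit rule for choosing a single swap that preserves the peak-pit property, and it applies to every peak-pit domain, whether or not it is maximal or closed. Because only one order is added, and that order differs from an existing one on only one pair, the verification involves just three alternatives at a time.

The resulting proof needs no induction on the alternatives, rearrangement of paths, majority closure or representation by posets, and it invokes no outside result. It proves all four equivalences, as well as Li's extension property (Corollary 3). We do not treat other Coxeter groups.

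The plan of enlarging the domain and then using maximality is Li's, and Lemma 2 condenses an argument from [3]. Inclusions between sets such as the $D[xy]$ below also define the posets of [2]. Here we only pick a set of largest size.

## 3. The proof

**Lemma 1.** *Let $D$ be a peak-pit domain and let $R,T\in D$ be distinct. There is an order $S$, obtained from $R$ by one swap, such that $d(S,T)=d(R,T)-1$ and $D\cup\{S\}$ is peak-pit.*

*Proof.* For a pair $\{x,y\}$, let $D[xy]$ be the set of orders in $D$ that disagree with $R$ on that pair. Among the pairs on which $T$ disagrees with $R$, choose $\{a,b\}$ with $|D[ab]|$ as large as possible. Break ties by taking $a$ and $b$ as close together in $R$ as possible. Name them so that $R$ ranks $a$ above $b$.

If $D[ab]\subseteq D[xy]$, then $T\in D[xy]$, so $\{x,y\}$ was eligible in this choice. Therefore:

> $(*)$ If $D[ab]\subseteq D[xy]$, then $D[ab]=D[xy]$, and $x,y$ are at least as far apart in $R$ as $a,b$ are.

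*Step 1: $a$ and $b$ are consecutive in $R$.* Suppose instead that $R$ restricts to $acb$ for some $c$. On this triple, every order in $D[ab]$ restricts to $cba$, $bca$ or $bac$. The restrictions $cba$ and $bac$ cannot both occur, since together with $acb$ they put each of the three alternatives both at the top and at the bottom. If $bac$ does not occur, then $D[ab]\subseteq D[ac]$. If $cba$ does not occur, then $D[ab]\subseteq D[cb]$. Either inclusion contradicts $(*)$.

Let $S$ be obtained from $R$ by swapping $a$ and $b$. Then $d(S,T)=d(R,T)-1$.

*Step 2: $D\cup\{S\}$ is peak-pit.* The orders $S$ and $R$ agree on every triple that does not contain both $a$ and $b$. So consider a triple $\{a,b,c\}$ and a peak-pit condition that $D$ satisfies on it. If $S$ satisfies this condition too, there is nothing to prove. Suppose that $S$ violates it. By Step 1 there are two cases, which are mirror images.

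- *$R$ restricts to $abc$ and $S$ to $bac$.* These have the same bottom, so the condition is "$b$ is never top". Every order of $D$ with $b$ above $a$ therefore has $c$ above $b$. That is, $D[ab]\subseteq D[bc]$. By $(*)$ the two sets are equal, so every order of $D$ restricts to $abc$ or $cba$. Hence $b$ is never bottom on this triple in $D\cup\{S\}$.

- *$R$ restricts to $cab$ and $S$ to $cba$.* These have the same top, so the condition is "$a$ is never bottom". This gives $D[ab]\subseteq D[ca]$. By $(*)$ the two sets are equal, so every order of $D$ restricts to $cab$ or $bac$. Hence $a$ is never top on this triple in $D\cup\{S\}$. ∎

**Lemma 2.** *Let $D$ be a connected domain, and let $Q$ be an order such that $D\cup\{Q\}$ is Condorcet. Then $D\cup\{Q\}$ is peak-pit.*

*Proof.* We need only consider a triple $X$ on which $D\cup\{Q\}$ satisfies a condition "$x$ is never middle". A swap changes the position of $x$ within $X$ by at most one. Since $D$ is connected, $x$ therefore has the same position within $X$, either top or bottom, in all orders of $D$. In $D\cup\{Q\}$, at most two elements of $X$ ever take that position, so some element never does. ∎

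**Proof of the Theorem.**

(1) ⇒ (2). Let $R,T\in D$ be distinct. By maximality, the order $S$ of Lemma 1 lies in $D$. By induction on $d(R,T)$, the domain $D$ contains a path from $R$ to $T$ with $d(R,T)$ swaps. So $D$ is directly connected. If $D\cup\{Q\}$ is Condorcet, then it is peak-pit by Lemma 2, and so $Q\in D$. Thus $D$ is a maximal Condorcet domain.

(2) ⇒ (3). A geodesic is a path.

(3) ⇒ (4). Apply Lemma 2 with any $Q\in D$.

(4) ⇒ (1). Every peak-pit domain containing $D$ is Condorcet, and so equals $D$. ∎

## 4. Domains that need not be maximal

The proof of the Theorem is complete. We record two further consequences of Lemma 1. The first is the statement to which the appendix of [3] is devoted.

**Corollary 3** ([3, Proposition 1]). *Let $D$ be a peak-pit domain and let $R,T\in D$. There is a geodesic from $R$ to $T$ whose orders, together with those of $D$, form a peak-pit domain. The same holds for the restrictions of $D$, $R$ and $T$ to any subset of $A$.*

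*Proof.* While $R\ne T$, apply Lemma 1 and replace $(D,R)$ by $(D\cup\{S\},S)$. Each step keeps the domain peak-pit and lowers the distance to $T$ by one. The last assertion follows because a restriction of a peak-pit domain is peak-pit. ∎

The second is a test for connectedness of any domain defined by peak-pit conditions.

**Corollary 4.** *Let $N$ be a set of peak-pit conditions with at least one condition on each triple. Let $D$ be the set of all orders satisfying $N$, and suppose that $D$ is nonempty. The following are equivalent.*

- *(a) $D$ is directly connected.*
- *(b) $D$ is connected.*
- *(c) There is no triple on which the restriction of $D$ consists of exactly two mutually reverse orders.*

*Proof.* Clearly (a) implies (b). Also (b) implies (c), since one swap cannot change a restriction $xyz$ into $zyx$.

Assume (c), and let $R,T\in D$ be distinct. Step 2 of Lemma 1 shows that $S$ can violate a peak-pit condition of $D$ only on a triple of the kind excluded by (c). So $S$ satisfies $N$ and lies in $D$. Induction on $d(R,T)$ gives (a). ∎
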